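# A polynomial-time variational solution of the Holstein molecular crystal model

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a variational method for the one-electron Holstein model with proved accuracy and cost. A branching random walk generates one set of phonon coherent states that serves the whole Brillouin zone. The resulting energies are always upper bounds. With probability as close to one as desired, the complete polaron band is obtained to within $\varepsilon\hbar\omega$, together with every other level within $\frac32\hbar\omega$ of the ground state. The cost is polynomial in the number of sites, $J/\hbar\omega$, the coupling $g$ and $1/\varepsilon$. An explicit finite-size estimate extends the result for the lowest band to the infinite lattice in any fixed dimension. No restriction on coupling or adiabaticity is imposed, and no spectral gap is assumed.

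## 1. Introduction

Many methods for the Holstein model [1] now agree closely wherever they can be compared. Romero, Brown and Lindenberg [2] used such agreement to argue that the Global-Local variational method, a generalization of Toyozawa's coherent-state ansatz [3], comes close to a practical solution in every regime. Their evidence was numerical, and the ansatz has no parameter that drives its error to zero.

The methods available today include variational exact diagonalization [4–6], the density matrix renormalization group [7], continuous-time and diagrammatic Monte Carlo [8], Green's function cluster expansions [9], and multiple Davydov states [10]. Variational diagonalization gives twelve or more digits at moderate parameters. Its basis grows exponentially with the number of generations, however, and the adiabatic crossover remains difficult [5,11]. Recent coherent-state constructions [11,12] are inexpensive but carry no error bound.

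On the rigorous side, phonon truncation errors can be controlled [13], but the truncated space is still exponentially large. The recent polynomial-time algorithms for impurity models [14] treat a fixed-size impurity in a free-fermion bath. To our knowledge, no method has been proved to reach a prescribed accuracy at polynomial cost throughout the Holstein parameter space, even for the ground state in one dimension.

Here we prove such a guarantee for complete bands in every dimension. The main estimate is that imaginary-time evolution turns a coherent state into a superposition of coherent states whose total weight stays polynomially bounded, although the polaron may contain about $g^2$ phonons.

We borrow several tools: Feynman's elimination of the phonons [15], Nash's heat-kernel argument [16], Courant's nodal argument, Lyapunov–Schmidt reduction, and the branching walkers of diffusion Monte Carlo. Our comparison function is a variant of the landscape function of Filoche and Mayboroda [17]. The sampling steps use Maurey's argument [18], which also underlies sparsification in classical circuit simulation [19].

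Section 2 defines the method and states the theorem. Section 3 bounds the total weight, measured relative to the ground state energy. Section 4 derives the bands and passes to the infinite lattice. Section 5 treats the effective mass, and Section 6 concludes.

## 2. Model, States, Method

Set $\hbar\omega=1$ and take $J,g>0$. The lattice is the periodic cube with $V=N^d$ sites, $N\ge3$. Write $(\tau_xu)(y)=u(y+x)$, and let $\nu$ run over the $2d$ nearest-neighbor vectors. The one-electron Hamiltonian is

$$
\hat H=\sum_{x,y}T(x,y)a_x^\dagger a_y+\mathcal N-g\sum_xa_x^\dagger a_x(b_x+b_x^\dagger),
$$

where $T=J\sum_\nu(1-\tau_\nu)$ and $\mathcal N=\sum_xb_x^\dagger b_x$. Energies are measured from the bottom of the bare band.

Let $S_x$ be the translation of the phonons induced by $\tau_x$. On Bloch states $V^{-1/2}\sum_xe^{i\kappa\cdot x}a_x^\dagger S_{-x}\Psi$, the Hamiltonian acts on the phonon vector $\Psi$ as [20]

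$$
H(\kappa)=J\sum_\nu(1-e^{-i\kappa\cdot\nu}S_\nu)+\mathcal N-g(b_0+b_0^\dagger). \tag{1}
$$

Denote its eigenvalues by $E_1(\kappa)\le E_2(\kappa)\le\cdots$, and put $E_0=E_1(0)$. Replacing occupation-number amplitudes by their moduli shows that $E_1(\kappa)\ge E_0$. Also $-g^2\le E_0\le0$. On the infinite lattice, let $E_\infty(\kappa)$ be the bottom of the spectrum of (1).

Write $b^\dagger(\xi)=\sum_x\xi(x)b_x^\dagger$ and $|\xi\rangle=e^{-\|\xi\|^2/2}e^{b^\dagger(\xi)}|0\rangle$. Unmarked norms are Hilbert norms. Our coherent states have displacement fields in

$$
\mathcal S=\Big\{\xi\ge0:\ \sum_x\xi(x)\le g\Big\}.
$$

To each field we attach the $V+1$ orthonormal vectors

$$
|\xi\rangle,\qquad (b_y^\dagger-\xi(y))|\xi\rangle. \tag{2}
$$

Let $P(\xi)$ project onto their span.

Given a list of fields, let $\Phi$ be the matrix whose columns are all the vectors (2). Define $\tilde E_j(\kappa)$ as the $j$th min-max value, over coefficient vectors $c\ne0$, of

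$$
\frac{\langle\Phi c,H(\kappa)\Phi c\rangle+\|c\|^2}{\|\Phi c\|^2}. \tag{3}
$$

The quotient is $+\infty$ if $\Phi c=0$. All matrix elements are elementary, since $\langle\xi|\xi'\rangle=e^{-\|\xi-\xi'\|^2/2}$. The term $\|c\|^2$ makes linear dependence harmless: the Gram matrix can be diagonalized relative to $\Phi^\dagger(H+g^2)\Phi+1\ge1$.

We count real arithmetic operations, elementary function evaluations and uniform random numbers. Diagonalizing a Hermitian matrix is counted as polynomial in its size.

**Theorem.** *There is an absolute constant $C$ with the following property. Let $0<\varepsilon\le1$, let $n\ge1$ be an integer, and put $\Gamma=(V+J+g)/\varepsilon$. The procedure below produces a list of at most $n\Gamma^C$ fields in at most $n\Gamma^C$ operations, and:*

*i) For every outcome, $\tilde E_j(\kappa)\ge E_j(\kappa)$.*

*ii) With probability at least $1-2^{-n}$,*

$$
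\tilde E_j(\kappa)\le E_j(\kappa)+\varepsilon
$$

*simultaneously for all $j,\kappa$ with $E_j(\kappa)\le E_0+\frac32$. This includes $j=1$ at every lattice momentum $\kappa\in(2\pi/N)\mathbb Z^d$.*

*iii) For any $\kappa$, and a nearest lattice momentum $\kappa'$,*

$$
|E_\infty(\kappa)-E_1(\kappa')|\le\frac{40d^2J(1+2g^2)}{N}.
$$

*Hence, for fixed $d$, the entire band $E_\infty$ can be computed to uniform accuracy $\varepsilon$ in randomized time polynomial in $J$, $g$ and $1/\varepsilon$.*

The procedure uses a time $t=C'\log\Gamma$ and a sample size $M=\lceil e^{C''t}\rceil$, with sufficiently large absolute constants $C',C''$.

1. Construct the set $\mathcal Z\subset\mathcal S$ of seed fields given in Section 3.2.
2. For each integer $E\in[-g^2-1,0]$, make a batch of $M$ independent runs. Each run starts from one walker $(X,\xi)=(0,z)$, with $z$ uniform in $\mathcal Z$. Its duration is uniform in $[t-1,t]$.
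3. During a run, $X$ jumps to each neighbor at rate $J$, and $\dot\xi=g\delta_X-\xi$. Put $v=E+2g\xi(X)-\|\xi\|^2$. A walker splits in two at rate $v$ when $v>0$, and dies at rate $-v$ when $v<0$.
4. Record $\tau_X\xi$ for every survivor. Abandon a batch if it exceeds the work limit of Section 4.3.
5. Carry out steps 2–4 independently $n$ times, and pool the recorded fields together with the zero field.

Part i) is the min-max principle. For the rest of the proof, put

$$
Q=V+g,\qquad L=\log Q\ge1.
$$

The letter $C$ denotes absolute constants that may change from line to line.

## 3. Ground State Energy

### 3.1 Semiclassical estimates

For a real field $\xi$, let $\mu$ be the lowest eigenvalue of $T-2g\xi$, with positive normalized eigenvector $\psi$. Define

$$
A=T-2g\xi-\mu,\qquad \zeta(\xi)=g\psi^2,\qquad F(\xi)=\|\xi\|^2+\mu.
$$

Let $\Delta$ be the second eigenvalue of $A$. The minimum of $F$ is the Pekar energy

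$$
F_*=\min_{\|u\|=1}\big(\langle u,Tu\rangle-g^2\|u\|_4^4\big).
$$

It is the energy of a product state, so $E_0\le F_*\le0$.

For $\xi\in\mathcal S$, set

$$
R=\|\xi\|^2,\qquad U=F(\xi)-F_*,\qquad \sigma=\lfloor R+U\rfloor+1,\qquad p=2\langle\xi,\zeta\rangle.
$$

Call $\xi$ *trapping* if $R\ge4(U+1)$.

**Lemma 1.** *For $\xi\in\mathcal S$:*

*(a) $\|\xi-\zeta\|^2\le U$, $\|\zeta\|^2\le2\sigma$, and $0\le-\mu\le p\le\min(3\sigma,2g^2)$.*

*(b) If $\xi$ is trapping, then $\Delta\ge\sigma/5$ and $|\mu|\ge\sigma/2$.*

*(c) $g^2\|u\|_4^4\le\langle u,(T+2\sigma)u\rangle\|u\|^2$ for all $u$, and $T+\sigma\le2A+7\sigma$.*

*(d) $g^2(T+\sigma)^{-1}(x,x)\le6L$, and $g^2\|(T+s)^{-1}\delta_x\|^2\le3/s$ for $s\ge\sigma$.*

*(e) $g\|\psi\|_\infty\le24\sqrt\sigma$.*

*Proof.* (a) The identity

$$
F(\xi)=\langle\psi,T\psi\rangle-\|\zeta\|^2+\|\xi-\zeta\|^2
$$

gives the first bound, and hence $\|\zeta\|\le\sqrt R+\sqrt U$. A constant test function gives $\mu\le0$, and $T\ge0$ gives $-\mu\le p\le3R+U$. Both fields have norm at most $g$, so $p\le2g^2$. We also obtain

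$$
0\le-F_*=U-R+|\mu|\le2\sigma. \tag{4}
$$

(b) A second eigenvector changes sign. Since the off-diagonal entries of $T$ are nonpositive, its positive and negative parts each have Rayleigh quotient at most $\mu+\Delta$ for $T-2g\xi$. One of their supports carries at most half of $\|\xi\|^2$. Restricting $\xi$ to that support gives $F_*\le R/2+\mu+\Delta$, that is, $\Delta\ge R/2-U$. Equation (4) gives $|\mu|\ge R-U$. For a trapping field $\sigma\le5R/4$, and both claims follow.

(c) The first inequality restates $F_*\ge-2\sigma$. For a unit vector $u$ it implies

$$
2g\langle u,\xi u\rangle\le2R+\tfrac12g^2\|u\|_4^4\le\tfrac12\langle u,Tu\rangle+3\sigma.
$$

Since $\mu\le0$, this gives the second.

(d) Let $k(s)=e^{-sT}(0,0)$, and apply (c) to the probability vector $u=e^{-sT/2}\delta_0$. We have $\|u\|^2=k$, $\langle u,Tu\rangle=-k'$, and $\|u\|_4^4\ge k^3$ by Jensen's inequality. Thus $(1/k)'\ge g^2-2\sigma/k$, and

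$$
g^2k(s)\le\frac{2\sigma}{1-e^{-2\sigma s}}\le2\sigma+\frac1s.
$$

Also $k\le1$. The two quantities in (d) are therefore bounded by

$$
\int_0^\infty e^{-\sigma r}\big[2\sigma+\min(Q^2,1/r)\big]dr\le4+2L,
\qquad
\int_0^\infty e^{-sr}(2\sigma r+1)\,dr\le\frac3s.
$$

(e) Positivity of the resolvent gives $\psi\le(T+s)^{-1}(2g\xi+s)\psi$ pointwise. By (d),

$$
g\|\psi\|_\infty\le\sqrt{3/s}\,\big(2\sqrt\sigma\,g\|\psi\|_\infty+s\big).
$$

Take $s=48\sigma$. ∎

### 3.2 Seed fields

The functional $F$ may have competing or degenerate minima. The next construction covers all of them.

**Lemma 2.** *In $Q^C$ operations one can construct a translation-invariant set $\mathcal Z\subset\mathcal S$, with $|\mathcal Z|\le Q^C$, such that*

$$
\min_{z\in\mathcal Z}\|\xi-z\|^2\le C(1+U(\xi))\qquad\text{for all }\xi\in\mathcal S. \tag{5}
$$

*Proof.* Include $0$ in $\mathcal Z$. This handles fields with $1+U\ge c_1\sigma$, where $c_1\le1/5$ is an absolute constant chosen last. Fix any other field $\xi$. It is trapping.

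Write $\|u\|_\pm=\|(T+\sigma)^{\pm1/2}u\|$. Lemma 1(c) and Hölder's inequality give

$$
\|\psi\|_+^2\le7\sigma,\qquad
g\|u\|_4^2\le\sqrt{2/\sigma}\,\|u\|_+^2,\qquad
\|g\eta u\|_-\le(2/\sigma)^{1/4}\|gu^2\|^{1/2}\|\eta\|. \tag{6}
$$

*Response to a change of field.* We claim that, for absolute constants $c_0,C_0>0$,

$$
\|\zeta(\xi+\eta)-\zeta(\xi)\|\le C_0\|g\eta\psi\|_-
\qquad\text{if }\|\eta\|\le c_0\sqrt\sigma. \tag{7}
$$

Write the perturbed eigenvector as $\psi'=a\psi+w$, with $0<a\le1$ and $w\perp\psi$. Its eigenvalue equation gives

$$
\langle w,Aw\rangle=(\mu'-\mu)\|w\|^2+2g\langle w,\eta w\rangle+2ga\langle w,\eta\psi\rangle.
$$

By Lemma 1(b,c), the left side is at least $\|w\|_+^2/37$. The variational principle gives $\mu'-\mu\le2\|\eta\|\|\zeta\|$, so the first two terms on the right total at most $Cc_0\|w\|_+^2$. For small $c_0$,

$$
\|w\|_+\le C\|g\eta\psi\|_-\le C\|\eta\|.
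$$

Since $1-a\le\|w\|$, we get $\|\psi'-\psi\|_+\le C\|w\|_+$ and $\|\psi'+\psi\|_+\le C\sqrt\sigma$. Applying (6) to $g\|\psi'-\psi\|_4\|\psi'+\psi\|_4$ proves (7).

*A coarse approximation.* For an integer $m\ge1$, put $s=m\sigma$ and consider

$$
z_0=\frac g{m^2}\sum_{i=1}^{m^2}s(T+s)^{-1}\delta_{x_i}\in\mathcal S.
$$

Draw the sites $x_i$ independently from $\psi^2$. By Lemma 1(d), the variance of $z_0$ is at most $3\sigma/m$. By Lemma 1(e), its squared bias as an estimate of $\zeta$ is

$$
\|T(T+s)^{-1}\zeta\|^2\le\frac{\langle\zeta,T\zeta\rangle}s
\le\frac{4g^2\|\psi\|_\infty^2\langle\psi,T\psi\rangle}s\le\frac{C\sigma}m.
$$

Fix $\theta>0$ with $6C_0\theta\le1$ and $\theta^2\le\min(c_0,1)/2$. For a sufficiently large absolute $m$, some choice of sites gives $\|z_0-\zeta\|\le\theta^2\sqrt\sigma$. In particular, $\|z_0\|^2\le4\sigma$.

*Only boundedly many directions need to be searched.* Put $\psi_0=\sqrt{z_0/g}$ and

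$$
\Theta(x,y)=g^2\psi_0(x)(T+\sigma)^{-1}(x,y)\psi_0(y).
$$

Young's inequality and Lemma 1(d) give $\operatorname{Tr}\Theta^2\le3\|z_0\|^2/\sigma\le12$. The projection $\Pi$ onto eigenvalues of $\Theta$ above $\theta^2$ therefore has rank at most $12\theta^{-4}$, and

$$
\|g\eta\psi_0\|_-=\|\Theta^{1/2}\eta\|\le\theta\|\eta\|+2\|\Pi\eta\|.
$$

Since $(\psi-\psi_0)^2\le|\psi^2-\psi_0^2|$, (6) also gives $\|g\eta(\psi-\psi_0)\|_-\le2\theta\|\eta\|$. Thus (7) becomes

$$
\|\zeta(\xi+\eta)-\zeta(\xi)\|\le\tfrac12\|\eta\|+C\|\Pi\eta\|. \tag{8}
$$

*Refinement.* Round the coordinates of $\Pi\xi$, in an orthonormal basis of the range of $\Pi$, to integers. This gives a vector $y$ with $\|y-\Pi\xi\|\le C$. Iterate

$$
z_{j+1}=\zeta\big(y+(1-\Pi)z_j\big).
$$

While (8) applies, $\|z_{j+1}-\xi\|\le\frac12\|z_j-\xi\|+\sqrt U+C$. Consequently

$$
\|z_j-\xi\|\le2^{-j}\theta^2\sqrt\sigma+2\sqrt U+C.
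$$

For sufficiently small $c_1$, this bound keeps every step within the range of (7), by induction. After $\lceil\log_2\sigma\rceil$ steps we have (5).

The construction needs no knowledge of $\xi$. Enumerate all integers $1\le\sigma\le3g^2+1$, all site tuples with $\|z_0\|^2\le4\sigma$, and all integer vectors $y$ in the range of $\Pi$ with $\|y\|\le g+C$. There are at most $Q^C$ choices. Include the final iterates and their translates in $\mathcal Z$. ∎

### 3.3 Paths and coherent states

Let $X_s$ be the random walk started at $0$ with rate $J$ to each neighbor. Its position is reduced modulo $N$ except in the Bloch phase. Define

$$
\alpha_t=g\int_0^te^{-(t-s)}\delta_{X_s}\,ds,\qquad
\beta_t=g\int_0^te^{-s}\delta_{X_s}\,ds,
$$

$$
I_t=g^2\iint_{0<s<s'<t}e^{-(s'-s)}\mathbf 1_{X_s=X_{s'}}\,ds\,ds'.
$$

Expanding in the bounded hopping term and normal ordering the driven oscillators gives the standard formula

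$$
e^{-tH(\kappa)}=\mathbb E\Big[e^{-i\kappa\cdot X_t}S_{X_t}\,e^{I_t}e^{b^\dagger(\alpha_t)}e^{-t\mathcal N}e^{b(\beta_t)}\Big]. \tag{9}
$$

For an initial field $z\in\mathcal S$, put $\xi_t=e^{-t}z+\alpha_t\in\mathcal S$. Then

$$
e^{-t(H(0)-E_0)}|z\rangle=\mathbb E_z\big[W_t\,|\tau_{X_t}\xi_t\rangle\big], \tag{10}
$$

where

$$
\begin{aligned}
\log W_t&=tE_0+I_t+\langle\beta_t,z\rangle+\tfrac12(\|\xi_t\|^2-\|z\|^2)\\
&=\int_0^t\big(E_0+2g\xi_s(X_s)-\|\xi_s\|^2\big)ds.
\end{aligned} \tag{11}
$$

The weighted process $(X_t,\xi_t)$ has generator

$$
\mathcal L=-A-F+E_0+D,\qquad D=(g\delta_x-\xi)\cdot\nabla_\xi.
$$

### 3.4 A comparison function

The next lemma shows that walkers far above the semiclassical minimum lose weight quickly.

**Lemma 3.** *There is a function $f(x,\xi)$, smooth in $\xi$, such that on $\mathcal S$*

$$
Q^{-3}\le f\le\sqrt V,\qquad
\mathcal Lf\le(E_0-F_*+C_1L-U/2)f. \tag{12}
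$$

*Proof.* For a constant $\gamma\ge1$ chosen below, put

$$
G=(A+\gamma)^{-1},\qquad f=\gamma G\mathbf 1.
$$

This is smooth because $\mu$ is simple. We have $\|f\|\le\sqrt V$. Since $G$ has positive entries and $(A+\gamma)\mathbf 1\le(2g^2+\gamma)\mathbf 1$, also $f\ge(1+2g^2)^{-1}\ge Q^{-3}$.

Because $(A+\gamma)f\ge0$, we have $e^{-s(A+\gamma)}f\le\min(f,e^{-\gamma s}\sqrt V)$ pointwise. Integrating, with a split at $s=4L/\gamma$, gives

$$
\gamma Gf\le5Lf. \tag{13}
$$

The derivative of $A$ in a direction $\eta$ is $-2g\eta+2\langle\eta,\zeta\rangle$. Therefore

$$
Df(x)=2g^2\big[G(x,x)f(x)-\psi(x)^2(Gf)(x)\big]+\big[G(p-2g\xi)f\big](x). \tag{14}
$$

*Nontrapping fields.* Here $\sigma\le5(U+1)$. Lemma 1(c) gives $G\le(2+7\sigma/\gamma)(T+\sigma)^{-1}$. Drop the negative terms in (14), and use (13) and Lemma 1(a,d):

$$
Df\le CL(1+\sigma/\gamma)f.
$$

The constant is independent of $\gamma$. Choose $\gamma$ to be a sufficiently large absolute multiple of $L$. Then $Df\le(CL+U/2)f$.

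*Trapping fields.* Put $G_\perp=G-\psi\psi^{\mathsf T}/\gamma$. Since $f/\gamma-Gf=AG^2\mathbf 1$, the first term of (14) equals

$$
2g^2G_\perp(x,x)f(x)+2g^2\psi(x)^2(AG^2\mathbf 1)(x). \tag{15}
$$

Lemma 1(b,c) gives the operator inequalities

$$
0\le AG^2\le G_\perp\le42(T+\sigma)^{-1}.
$$

Every entry of $AG^2$ and $G_\perp$ thus has modulus at most $CL/g^2$. Now use $|\mu|\mathbf 1=A\mathbf 1+2g\xi$, $\sum_x\xi(x)\le g$, and (13):

$$
|\mu|AG^2\mathbf 1=\mathbf 1-2f+\gamma Gf+2gAG^2\xi\le CL(1+f).
$$

Applying $\gamma G$ to $\mathbf 1\ge\psi/\|\psi\|_\infty$ gives $f\ge\psi/\|\psi\|_\infty$. By Lemma 1(e), $g^2\psi^2\le C\sigma\min(1,f)$. Since $|\mu|\ge\sigma/2$, expression (15) is at most $CLf$.

For the last term of (14), let $w=p-2g\xi$. Then $w\le p$, $|w|\le2g^2$, $\langle\psi,w\psi\rangle=0$, and

$$
Gwf=\gamma\int_0^\infty\!\!\int_0^\infty e^{-\gamma(s+s')}e^{-sA}we^{-s'A}\mathbf 1\,ds\,ds'.
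$$

Put $s_0=8L/\Delta$. When $s,s'\ge s_0$, the vanishing matrix element gives $\|e^{-sA}we^{-s'A}\|\le4g^2Q^{-8}$. That region contributes at most $f$.

In the remaining region, replace $w$ by $p$, using positivity of $e^{-sA}$. For fixed $s+s'$, the allowed values of $s$ have measure at most $2s_0$. This region contributes at most $2s_0pf\le CLf$.

Thus $Df\le(CL+U/2)f$ in both cases. Together with $-Af\le\gamma f$, this proves (12). ∎

### 3.5 The total weight

**Lemma 4.** *There is a bound $B=Q^C$ such that $\mathbb E_zW_t\le B$ for all $z\in\mathcal S$ and $t\ge0$.*

*Proof.* Define the translation-invariant function

$$
\rho(\xi)=\sum_{z'\in\mathcal Z}e^{-\|\xi-z'\|^2/2}.
$$

By Lemma 2, $\rho\ge e^{-C(1+U)}$. For any $r\ge1$, treat $U>2(C_1L+r)$ and its complement separately in (12). Since $E_0\le F_*$, this yields

$$
\mathcal Lf\le-rf+e^{C(L+r)}\rho. \tag{16}
$$

The last term is controlled by the quantum evolution. By (10),

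$$
\mathbb E_z[W_t\rho(\xi_t)]=\sum_{z'\in\mathcal Z}\langle z'|e^{-t(H(0)-E_0)}|z\rangle\le|\mathcal Z|.
$$

With $r=1$, the function $m(t)=\mathbb E_z[W_tf(X_t,\xi_t)]$ therefore satisfies $m'\le-m+Q^C$. The bounds on $f$ finish the proof. ∎

## 4. Energy Bands

To reach the outer Brillouin zone, we must show that the walkers span all low-lying states. We do this by estimating the full operator (9).

### 4.1 Both ends of the path

Write (9) as $e^{-t(H(\kappa)-E_0)}=\mathbb E[Y_tO_t]$, with

$$
Y_t=e^{tE_0+I_t+(\|\alpha_t\|^2+\|\beta_t\|^2)/2},
$$

$$
O_t=e^{-(\|\alpha_t\|^2+\|\beta_t\|^2)/2}\,e^{-i\kappa\cdot X_t}S_{X_t}\,e^{b^\dagger(\alpha_t)}e^{-t\mathcal N}e^{b(\beta_t)}.
$$

For the walker started from the zero field, $\xi_t=\alpha_t$ and $Y_t=W_te^{\|\beta_t\|^2/2}$. Also

$$
0\le\|\beta_t\|^2-\|\beta_u\|^2\le2\qquad(t\ge u\ge2L). \tag{17}
$$

For every nonnegative function $h$ on $\mathcal S$, time reversal gives

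$$
\mathbb E\Big[Y_u\sum_{z\in\mathcal Z}e^{-\|\alpha_u-z\|^2/2}\,h(\beta_u+e^{-u}z)\Big]
\le\sum_{z\in\mathcal Z}\mathbb E_z\big[W_u\,h(\tau_{X_u}\xi_u)\big]. \tag{18}
$$

Indeed, the reversed walk $X'_s=X_{u-s}-X_u$ has the same law and the same $I_u$. It has $\alpha'_u=\tau_{X_u}\beta_u$ and $\beta'_u=\tau_{X_u}\alpha_u$. Start it from the field $\tau_{X_u}z\in\mathcal Z$. Its final field, seen from the electron, is $\beta_u+e^{-u}z$. Since $\|\beta_u+e^{-u}z\|\ge\|\beta_u\|$, its weight (11) is at least $Y_ue^{-\|\alpha_u-z\|^2/2}$.

**Lemma 5.** *For $t\ge CL$, we have $\mathbb EY_t\le Q^C$.*

*Proof.* For $t\ge2L$, put

$$
m(t)=\mathbb E_0\big[e^{\|\beta_{2L}\|^2/2}W_tf(X_t,\alpha_t)\big].
$$

Lemma 4 gives $m(2L)\le e^{g^2/2}Q^C$. By (18) with $h=1$, $\mathbb E[Y_t\rho(\alpha_t)]\le|\mathcal Z|B$. Integrating (16) therefore gives, for all $r\ge1$ and $s\ge0$,

$$
m(t+s)\le e^{-rs}m(t)+e^{C_2(L+r)},
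$$

with an absolute $C_2\ge1$.

Suppose $m(t)\le e^\ell$ with $\ell\ge8C_2L$. Choosing $r=\ell/(4C_2)$ and $s=4C_2$ gives

$$
m(t+s)\le1+e^{3\ell/8}\le e^{\ell/2}.
$$

After $O(L)$ such halvings, $m\le Q^C$. The choice $r=1$ then keeps it polynomially bounded. Conclude using (17) and $f\ge Q^{-3}$. ∎

### 4.2 The span of the walkers

Put $\Lambda=\mathcal N+1$. In the following estimates, $\varphi$ is any vector in its domain.

**Lemma 6.** *Let $t\ge CL$ and $\xi\in\mathcal S$, with $\|\xi-\beta_t\|\le6ge^{-t}$. Then*

$$
\|O_t\Lambda\varphi\|\le Q^C\big(e^{-2t}\|\varphi\|+\|P(\xi)\Lambda\varphi\|\big).
$$

*Also $\|O_t\Lambda\varphi\|\le Q^C\|\varphi\|$.*

*Proof.* Let $1_k$ project onto $k$ phonons. We have

$$
\|b^\dagger(\eta)^j1_k/j!\|^2\le\binom{k+j}j\frac{\|\eta\|^{2j}}{j!}.
$$

Summing with Vandermonde's identity gives

$$
\|e^{b^\dagger(\eta)}1_k\|^2\le e^{\|\eta\|^2}\sum_{i\le k}\binom ki\frac{\|\eta\|^{2i}}{i!}
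\le e^{\|\eta\|^2}(1+\|\eta\|)^{2k}. \tag{19}
$$

Take $\eta=e^t(\beta_t-\xi)$, so $\|\eta\|\le6g$. Up to a unitary factor on the right, $O_t^\dagger=\sum_kO^{(k)}$, where

$$
O^{(k)}=e^{-kt}e^{-(\|\alpha_t\|^2+\|\beta_t\|^2)/2}\,e^{b^\dagger(\xi)}1_k\,e^{b^\dagger(\eta)}e^{b(\alpha_t)}.
$$

Inserting $\sum_{i\le k}1_i$ between the last two factors gives

$$
\|1_ke^{b^\dagger(\eta)}e^{b(\alpha_t)}\|\le e^{\|\alpha_t\|^2/2}(1+7g)^k.
$$

With $q=1+Q^{-2}$, we have

$$
\Lambda\le Q^2q^{\mathcal N},\qquad
q^{\mathcal N}e^{b^\dagger(\xi)}1_k=q^ke^{b^\dagger(q\xi)}1_k,\qquad
q^2\|\xi\|^2-\|\beta_t\|^2\le C.
$$

By (19), $\|\Lambda O^{(k)}\|\le CQ^2(CQ^2e^{-t})^k$. The terms $k=0,1$ have range inside that of $P(\xi)$, and the remaining bounds sum to at most $Q^Ce^{-2t}$. Summing all terms with $\xi=\beta_t$ gives the second assertion. ∎

Define the positive operator

$$
K_t=\sum_{z\in\mathcal Z}\int_{t-1}^t\mathbb E_z\big[W_u\,\Lambda P(\tau_{X_u}\xi_u)\Lambda\big]\,du.
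$$

It does not depend on $\kappa$.

**Lemma 7.** *For $t\ge CL$ and every $\kappa$,*

$$
\|e^{-t(H(\kappa)-E_0)}\Lambda\varphi\|\le Q^Ce^{-2t}\|\varphi\|+e^{Ct}\langle\varphi,K_t\varphi\rangle^{1/2}. \tag{20}
$$

*Proof.* The left side is at most $\mathbb E[Y_t\|O_t\Lambda\varphi\|]$. Call a time $u\in[t-1,t]$ good if $U(\alpha_u)\le8t$. Call a path good if its good times have measure at least $1/2$.

By Lemma 3,

$$
W_uf(X_u,\alpha_u)\exp\int_0^u\big(U(\alpha_s)/2-C_1L\big)ds
$$

is a supermartingale. A bad path has $\int_{t-1}^tU/2\ge2t$. Conditioning at time $t-1$, and using (17) and Lemma 5, gives

$$
\mathbb E[Y_t;\text{bad}]\le Q^Ce^{-2t}.
$$

By the second bound in Lemma 6, bad paths contribute only to the first term of (20).

At a good time $u$, Lemma 2 supplies a seed $z$ with $e^{-\|\alpha_u-z\|^2/2}\ge e^{-Ct}$. The field $\beta_u+e^{-u}z$ lies in $\mathcal S$ and is within $2ge^{-u}\le6ge^{-t}$ of $\beta_t$. Apply Lemma 6 to this field and average over good times.

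Given the path up to time $u$, the conditional mean of $Y_t$ is at most $eBY_u$, by (17) and Lemma 4. Apart from a term $Q^Ce^{-2t}\|\varphi\|$, good paths therefore contribute at most

$$
e^{Ct}\int_{t-1}^t\mathbb E\Big[Y_u\sum_ze^{-\|\alpha_u-z\|^2/2}\,\|P(\beta_u+e^{-u}z)\Lambda\varphi\|\Big]du.
$$

By (18) and Cauchy–Schwarz, this is at most $e^{Ct}(|\mathcal Z|B)^{1/2}\langle\varphi,K_t\varphi\rangle^{1/2}$. The polynomial factor can be absorbed into $e^{Ct}$. ∎

### 4.3 Sampling and the variational error

Consider the batch with $E=\lfloor E_0\rfloor$. At time $u$, the mean distribution of its walkers is the path measure weighted by $e^{u(E-E_0)}W_u$, since both obey the same linear evolution equation. By Lemma 4, any walker has at most $B$ living descendants on average at any later time.

Let $n_u$ be the population of one run. Classifying pairs of survivors by the time at which their ancestors separated gives

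$$
\mathbb E\,n_u^2\le B+2(2g^2+1)tB^3. \tag{21}
$$

Here we used $|v|\le2g^2+1$.

The process can be simulated exactly by thinning a Poisson clock of rate $2dJ+2g^2+1$ for each walker. Between ticks, the field evolves by an explicit formula. Set the work limit at

$$
10MtB(2dJ+2g^2+1)
$$

ticks per batch. Each tick costs $O(V)$ operations, which gives the cost stated in the theorem. By Markov's inequality, the batch under consideration is abandoned with probability at most $1/10$.

For one run without the work limit, let $K$ be the sum of $\Lambda P(\xi)\Lambda$ over its recorded fields. Then

$$
\mathbb EK\ge e^{-t}K_t/|\mathcal Z|.
$$

Each summand has Hilbert–Schmidt norm at most $Q^C$. By (21) and Chebyshev's inequality, the average of $M$ runs is within $Q^C\sqrt{t/M}$ of $\mathbb EK$ in that norm, with probability at least $9/10$. Thus, with probability at least $4/5$, the batch is retained and, for all $\varphi$,

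$$
\langle\varphi,K_t\varphi\rangle\le e^t|\mathcal Z|\Big(M^{-1}\|\Phi^\dagger\Lambda\varphi\|^2+Q^C\sqrt{t/M}\,\|\varphi\|^2\Big).
$$

Adding columns to $\Phi$ preserves this inequality. After $n$ repetitions it holds with probability at least $1-2^{-n}$. For sufficiently large $C''$, insertion into (20) gives

$$
\|e^{-t(H(\kappa)-E_0)}\Lambda\varphi\|\le Q^Ce^{-2t}\big(\|\varphi\|^2+\|\Phi^\dagger\Lambda\varphi\|^2\big)^{1/2} \tag{22}
$$

for all $\kappa$ and $\varphi$ simultaneously.

Let $\Psi$ lie in the spectral subspace $H(\kappa)\le E_0+\frac32$. Then $\|e^{t(H(\kappa)-E_0)}\Psi\|\le e^{3t/2}\|\Psi\|$. With $\delta=Q^Ce^{-t/2}$, (22) implies

$$
|\langle\Lambda\Psi,\varphi\rangle|\le\delta\|\Psi\|\big(\|\varphi\|^2+\|\Phi^\dagger\Lambda\varphi\|^2\big)^{1/2}.
$$

Apply the Riesz representation theorem on the graph of the bounded operator $\Phi^\dagger\Lambda$. It gives a coefficient vector $c$, linear in $\Psi$, with

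$$
\|\Lambda(\Psi-\Phi c)\|^2+\|c\|^2\le\delta^2\|\Psi\|^2. \tag{23}
$$

We have $\|H(\kappa)\Lambda^{-1}\|\le4dJ+1+2g$. For $\delta\le1/2$, the map $\Psi\mapsto c$ is injective, and (3) differs from the Rayleigh quotient of $\Psi$ by at most $C(dJ+Q^2)\delta$. This is at most $\varepsilon$ when $C'$ is large. Applying min-max to the span of the first $j$ eigenvectors proves the inequality in part ii).

It remains to check that the lowest band lies in this window. Let $\Psi_0$ be the ground state of $H(0)$. For a lattice momentum $\kappa$, put $b_\kappa^\dagger=V^{-1/2}\sum_ye^{i\kappa\cdot y}b_y^\dagger$. Commutation gives

$$
(H(\kappa)-E_0-1)b_\kappa^\dagger\Psi_0=-gV^{-1/2}\Psi_0,
$$

$$
(H(-\kappa)-E_0+1)b_\kappa\Psi_0=gV^{-1/2}\Psi_0.
$$

The second identity implies $\langle\Psi_0,b_\kappa\Psi_0\rangle\ge0$. The first, with trial vector $b_\kappa^\dagger\Psi_0$, then gives the familiar one-phonon bound

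$$
E_1(\kappa)\le E_0+1. \tag{24}
$$

This completes part ii).

### 4.4 The infinite lattice

First let $\kappa$ be a lattice momentum. Consider the $N^d$ cubes $\mathcal B\subset\mathbb Z^d$ of side $N$ that contain the origin.

For each cube, modify every nearest-neighbor translation so that it wraps around inside $\mathcal B$ and jumps over $\mathcal B$ outside it. Let $H^{\mathcal B}$ be the resulting version of (1). It conserves the number of phonons outside the cube.

With no phonons outside, $H^{\mathcal B}$ is the periodic Hamiltonian. In every other sector it is at least $E_0+1$. To see this, expand in the inside occupation basis and replace each vector-valued amplitude by its norm. By (24), the bottom of the spectrum of $H^{\mathcal B}$ is therefore $E_1(\kappa)$.

Let $\partial\mathcal B$ consist of the endpoints of bonds crossing the boundary of the cube. The modified and original translations agree on configurations with no phonon there, and so do their adjoints. Hence

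$$
|\langle H_\infty(\kappa)-H^{\mathcal B}\rangle|\le4dJ\langle\mathcal N_{\partial\mathcal B}\rangle.
$$

A given site lies in $\partial\mathcal B$ for at most a fraction $4d/N$ of the cubes. Since $H\ge\mathcal N/2-2g^2$, every state of energy at most $1$ has $\langle\mathcal N\rangle\le2+4g^2$.

For the lower bound on $E_\infty$, average over cubes with a fixed infinite-lattice state. States of energy above $1$ can be ignored by (24). For the upper bound, place the periodic ground state of $H(\kappa)$ in each cube, with vacuum outside, and average again. Together these give

$$
|E_\infty(\kappa)-E_1(\kappa)|\le32d^2J(1+2g^2)/N.
$$

Moving an arbitrary momentum to a nearest lattice momentum changes (1) by at most $2\pi dJ/N$ in norm. This proves part iii) and the theorem. ∎

## 5. Effective Mass

Reference [2] defines the mass through a finite difference at the zone center. With $\kappa_1=(2\pi/N,0,\dots,0)$, the nearest-point version is

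$$
\frac{m_0}{m^*}=\frac{E_1(\kappa_1)-E_1(0)}{2J[1-\cos(2\pi/N)]}.
$$

On the event in part ii), both energy errors lie in $[0,\varepsilon]$. The denominator is at least $16J/N^2$, so substituting $\tilde E_1$ changes this ratio by at most $\varepsilon N^2/(16J)$.

The inverse mass ratio can therefore be found to additive accuracy $\eta$ at cost polynomial in $V$, $J$, $1/J$, $g$ and $1/\eta$. This does not resolve an exponentially heavy mass to fixed relative accuracy. We make no claim about the exact curvature of $E_\infty$.

## 6. Conclusion

The comparisons in Ref. [2] suggested that compact superpositions of coherent states describe the Holstein polaron in every regime. For the systematically enlarged family (2), we have proved that

i) polynomially many states reach any prescribed additive accuracy, at every coupling and adiabaticity;

ii) they can be found in randomized polynomial time, without knowing the ground state energy or a good trial state;

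iii) one list serves the complete lowest band and all excited levels within $\frac32\hbar\omega$ of the ground state; and

iv) the guarantee for the lowest band extends to the infinite lattice in every fixed dimension.

The cost is polynomial in the values of $J$, $g$ and $1/\varepsilon$, rather than in their numbers of digits. The exponent supplied by the proof is large and has not been optimized. We report no numerical calculations and do not claim an advantage over variational diagonalization at moderate parameters.
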